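\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Exact Stability Criteria for Time-Delayed Networks]{Exact Criteria for the Stability of Time-Delayed Dynamical Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dynamical network whose matrix of Lipschitz constants has spectral radius less than one is known to remain globally stable when its interactions are delayed. We replace this sufficient condition by an exact one. To each Lipschitz network we associate matrices $A_1,A_2,\dots$, the first being the usual stability matrix, and prove that the network contracts uniformly under constant delays if and only if some $A_N$ has spectral radius less than one. These matrices also give the optimal rate. We then drop uniformity and determine, for every strongly connected graph, which sets can be the set of constant delays for which a network is globally stable. Apart from invariance under time shifts of the elements and rescaling of time there is no constraint at all, even for smooth networks with planar elements. In contrast, when the interactions have fixed signs, as in Cohen-Grossberg neural networks, one explicit delay decides stability for all delays.
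\end{abstract}

\maketitle

\section{Introduction}

Signals in a network take time to travel, and in most applications the time they take is not known. It is therefore natural to ask when a network settles to an equilibrium whatever its delays happen to be. We study this question for nonlinear networks in discrete time. A network is called \emph{globally stable} if all of its orbits converge to the same fixed point.

Bunimovich and Webb \cite{BW} gave a simple sufficient condition. They collect the Lipschitz constants of a network in a \emph{stability matrix} $A$ and consider the property $\rho(A)<1$, now called \emph{intrinsic stability}. Their main theorem \cite[Theorem 4.4]{BW} says that constant delays neither create nor destroy this property if they are \emph{non-distributed}, that is, if each element reads each of its neighbors at only one past time. An intrinsically stable network is therefore globally stable under all such delays.

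Reber and Webb \cite{RW} extended this to time-varying delays and switched systems. There are also versions for stochastic systems \cite{CMRW} and delay differential equations \cite{LW}, and closely related conditions appear in the theory of asynchronous iterations \cite{CM,Baudet}. A more general test asks for a nested sequence of boxes, each mapped into the next, that shrinks to a point \cite{Bertsekas}. See \cite{Tsitsiklis} for a converse theory in the asynchronous setting and \cite{LR,Sontag} for uses of such boxes in continuous time. None of these deterministic tests is exact for constant delays. Each of them also yields stability under time-varying delays, which is a strictly stronger property (see example \ref{ex:nil}).

Our first result is an exact form of the stability theorem of \cite{BW}. We introduce the \emph{lattice iterates} of a network and their stability matrices $A_1=A,A_2,A_3,\dots$, none of which involves the delays. We prove that a network contracts uniformly under constant delays if and only if $\rho(A_N)<1$ for some $N$, and that the optimal rate is $\inf_N\rho(A_N)^{1/N}$ (see theorem \ref{thm:main}). The criterion of \cite{BW} is the case $N=1$. A parallel statement holds for time-varying delays, and there is a version that assumes only continuity (see theorem \ref{thm:range}).

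One would like to remove the word ``uniformly'' and to know exactly when global stability for one delay implies global stability for another. Our second result answers this for all strongly connected graphs. Call two delays equivalent if their sums around the cycles of the graph are proportional. We show that the set of delays for which a network is globally stable is a union of equivalence classes, and that \emph{every} union of classes occurs (see theorem \ref{thm:class}). This identifies the exact range in which a delayed network and its undelayed version must be stable or unstable together, and it does the same for the network restrictions of \cite{BW}. We also show that uniformity cannot be removed from the first result, even for smooth networks with scalar elements.

It can be removed when each interaction is either excitatory or inhibitory. In this case a single test delay decides global stability for all delays, constant or not (see theorem \ref{thm:sign}). This gives a necessary and sufficient condition for Cohen-Grossberg neural networks.

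Several of the ideas we use have a history. Treating each delay as an independent direction underlies the Hale-Silkowski criterion for linear difference equations \cite[Chapter 9]{HVL}, and expansions of linear solutions indexed by a lattice are used in \cite{CMS}. Improving a stability estimate by substituting a system into itself is the idea behind the expansions and restrictions in \cite{BW}; see also \cite{AC}. The time shifts that give the easy half of theorem \ref{thm:class} are due to L\"ucken, Pade and Knauer \cite{LPK}. The sufficiency part of theorem \ref{thm:sign} is the classical embedding argument for mixed monotone maps \cite{Smith,ACK}. To our knowledge the exact nonlinear criteria and the realization of arbitrary sets of delays are new.

The paper is organized as follows. Section 2 fixes notation and recalls the known criterion. Section 3 introduces lattice iterates and proves the exact criteria. Section 4 classifies the sets of stabilizing delays and treats restrictions. Section 5 concerns networks with fixed signs.

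\section{Dynamical Networks and Time-Delays}

\subsection{Dynamical Networks}
Let $G=(V,E)$ be a finite directed graph with $V=\{1,\dots,n\}$, in which loops and parallel edges are allowed. An edge $e$ goes from $s(e)$ to $t(e)$. We assume that the set $E_j$ of edges ending at $j$ is nonempty for each $j$. All walks and cycles are directed. Each vertex carries a nonempty complete metric space $X_i$. Products, in particular $X=\prod_iX_i$, are given the maximum metric, and all metrics are denoted by $d$.

\begin{definition}
A \emph{dynamical network} $F$ on $G$ is a family of continuous maps $F_j:\prod_{e\in E_j}X_{s(e)}\to X_j$ for $j\in V$. A \emph{delay} $\tau$ is a bounded family of positive integers $\tau_e(k)$, where $e\in E$ and $k\geq1$. We write $T$ for the largest and $T_0$ for the smallest of these integers. An \emph{orbit} of $(F,\tau)$ is a sequence $x(k)\in X$, $k>-T$, such that
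\begin{equation}\label{eq:orbit}
x_j(k)=F_j\big(x_{s(e)}(k-\tau_e(k)):e\in E_j\big)\quad\text{for } j\in V,\ k\geq1.
\end{equation}
We say $(F,\tau)$ is \emph{globally stable} if all its orbits converge to the same point.
\end{definition}

The initial states $x(k)$ with $-T<k\leq0$ are arbitrary. A delay is \emph{constant} if it does not depend on $k$. The \emph{undelayed network} has $\tau\equiv1$, and by a fixed point of $F$ we mean one of the undelayed network. Any local dynamics are absorbed into the maps $F_j$. If $G$ has no parallel edges, the constant delays are the non-distributed delays of \cite{BW}. Distributed delays are included by using one edge for each delayed variable.

\subsection{Stability Matrices}
We call $F$ \emph{Lipschitz} if each $F_j$ is. In this case let $\lambda_e$ be the least Lipschitz constant of $F_{t(e)}$ in the variable belonging to $e$, the other variables being fixed but arbitrary. The \emph{stability matrix} $A$ has entries $A_{ji}=\sum_{e:i\to j}\lambda_e$. If there are no parallel edges, it is the smallest stability matrix in the sense of \cite{BW}. Matrices are compared entrywise, $\rho$ is the spectral radius, and $\|\cdot\|$ is the maximum absolute row sum.

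\begin{theorem}[\cite{BW,RW}]\label{thm:known}
Suppose $G$ has no parallel edges and $\rho(A)<1$. Then $(F,\tau)$ is globally stable for every delay $\tau$.
\end{theorem}

As we will see, this hypothesis gives more than convergence. It gives the following uniform estimate.

\begin{definition}\label{def:contract}
Let $0<q<1$. The network $F$ \emph{contracts at rate $q$} under a class of delays if for each $\kappa\geq1$ there is a constant $C$ with the following property. For every delay in the class with $T/T_0\leq\kappa$ and any two orbits $x,y$,
$$d\big(x(k),y(k)\big)\leq C\,q^{k/T}\max_{-T<l\leq0}d\big(x(l),y(l)\big)\quad\text{for }k\geq1.$$
We say $F$ \emph{contracts} under the class if this holds for some $q<1$.
\end{definition}

Time is measured in units of $T$ because multiplying a constant delay by an integer slows the network down by that factor.

\section{Lattice Iterates and Global Stability}

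\subsection{Lattice Iterates}
Under a constant delay, the time a signal spends on a walk depends only on how often the walk uses each edge. Two walks with the same edge counts therefore read the same past state. The following construction keeps this coincidence and discards everything else about the delay.

For $m\in\Z_{\geq0}^E$ let $|m|=\sum_em_e$. Let $\Delta_N=\{m:|m|=N\}$ and let $1_e$ be the unit vector of the edge $e$. An \emph{array of level $N$} is a map $u:\Delta_N\to X$. We always extend it to $|m|<N$ by the recursion
\begin{equation}\label{eq:lattice}
u_j(m)=F_j\big(u_{s(e)}(m+1_e):e\in E_j\big).
\end{equation}

\begin{definition}
The $N$th \emph{lattice iterate} of $F$ is the map $F^{[N]}:X^{\Delta_N}\to X$ given by $F^{[N]}(u)=u(0)$. Its range is denoted by $R_N$. If $F$ is Lipschitz, let $\lambda^N_{j;i,m}$ be the least Lipschitz constant of $F^{[N]}_j$ in the variable $u_i(m)$, and define the $n\times n$ matrix $A_N$ by
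$$(A_N)_{ji}=\sum_{m\in\Delta_N}\lambda^N_{j;i,m}.$$
\end{definition}

Note that $A_1=A$ and $R_{N+1}\subseteq R_N$, and that $F^{[N]}$ has at most $n(N+1)^{|E|}$ variables. Changing these variables one at a time shows that $F^{[N]}$ has Lipschitz constant at most $\|A_N\|$.

For time-varying delays each walk needs its own variable. Fix $j$. For each walk $w$ of length $N$ ending at $j$, let $u(w)$ be a point in the space of the first vertex of $w$. For a shorter walk $w$ with first vertex $i$, put $u(w)=F_i(u(ew):e\in E_i)$. The \emph{tree iterate} $F_j^{\langle N\rangle}(u)$ is the value obtained for the empty walk at $j$. Let $b_N$ be the least common Lipschitz constant of the maps $F_j^{\langle N\rangle}$.

\begin{proposition}\label{prop:sub}
If $F$ is Lipschitz then $A_{N+M}\leq A_NA_M$, and the limits
$$\rho_c(F)=\lim_{N\to\infty}\|A_N\|^{1/N},\qquad\rho_v(F)=\lim_{N\to\infty}b_N^{1/N}$$
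exist. Moreover, $\rho_c(F)=\inf_N\rho(A_N)^{1/N}$ and $\rho_c(F)\leq\rho_v(F)\leq\rho(A)$.
\end{proposition}

\begin{proof}
If $u$ has level $N+M$ and $m\in\Delta_N$, then $u(m)=F^{[M]}(u(m+\cdot))$. Applying the Lipschitz bounds for $F^{[M]}$ and then those for $F^{[N]}$ gives
$$\lambda^{N+M}_{j;i,m''}\leq\sum_{l\in V}\ \sum_{m+m'=m''}\lambda^N_{j;l,m}\,\lambda^M_{l;i,m'}.$$
Summing over $m''$ yields $A_{N+M}\leq A_NA_M$. Thus $\|A_N\|$ is submultiplicative and the first limit exists. Since $A_{kN}\leq A_N^k$, we have $\rho_c(F)\leq\rho(A_N)^{1/N}\leq\|A_N\|^{1/N}$, which gives the formula for $\rho_c(F)$.

Similarly $b_{N+M}\leq b_Nb_M$. By induction the Lipschitz constant of $F_j^{\langle N\rangle}$ is at most the $j$th row sum of $A^N$, so $\rho_v(F)\leq\rho(A)$. Lastly, $F_j^{[N]}$ is obtained from $F_j^{\langle N\rangle}$ by identifying variables. Hence each $\lambda^N_{j;i,m}\leq b_N$ and $\|A_N\|\leq n(N+1)^{|E|}b_N$.
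\end{proof}

\subsection{Exact Stability Criteria}
Our main criterion is the following.

\begin{theorem}\label{thm:main}\textbf{(Exact Criterion)}
Let $F$ be a Lipschitz network.
\begin{enumerate}
\item[(a)] $F$ contracts under constant delays if and only if $\rho(A_N)<1$ for some $N\geq1$, that is, if and only if $\rho_c(F)<1$.
\item[(b)] $F$ contracts under all delays if and only if $\rho_v(F)<1$.
\end{enumerate}
When $F$ contracts, the infimum of its rates is $\rho_c(F)$ in case \emph{(a)} and $\rho_v(F)$ in case \emph{(b)}. Moreover, one fixed point then attracts every orbit of every delay in the class.
\end{theorem}

Since $\rho_c(F)\leq\rho_v(F)\leq\rho(A)$, this contains theorem \ref{thm:known}. Both inequalities can be strict, and the first can be so in the following extreme way.

\begin{example}\label{ex:nil}
Let $G$ have a loop $a$ at vertex $1$, an edge $b$ from $2$ to $1$, and an edge $c$ from $1$ to $2$. On $X=[-1,1]^2$ let
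$$F_1(y_a,y_b)=-y_a^+\,y_b,\qquad F_2(y_c)=y_c,$$
where $y^+=\max\{y,0\}$. Here $A=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$, so $\rho(A)=(1+\sqrt5)/2$.

Let $u$ have level $4$, let $|m|\leq1$, and put $w_{il}=u_1(m+i1_a+l(1_b+1_c))$. By \eqref{eq:lattice},
$$w_{00}=-w_{10}^+w_{01},\qquad w_{10}=-w_{20}^+w_{11},\qquad w_{01}=-w_{11}^+w_{02}.$$
If $w_{00}\neq0$, then $w_{10}>0$ and $w_{01}\neq0$. The first forces $w_{11}<0$ and the second forces $w_{11}>0$. Hence $u_1(m)=0$. It follows that $F^{[4]}\equiv0$, so $A_4=0$ and $\rho_c(F)=0$.

Now take $\tau_b=2$ and $\tau_c=1$, with $\tau_a(k)=2$ for even $k$ and $\tau_a(k)=1$ for odd $k$. Then $x_1(k)=(-1)^k$, $x_2(k)=-(-1)^k$ is an orbit, so $\rho_v(F)\geq1$. Thus no test that also covers time-varying delays can detect the stability of this network under constant delays, in any choice of metrics.
\end{example}

Without a Lipschitz condition the ranges $R_N$ take the place of the matrices $A_N$.

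\begin{theorem}\label{thm:range}
For any network $F$, the set $R_N$ consists exactly of the states $x(k)$ with $k>(N-1)T$ that occur in orbits of $F$ under constant delays. Consequently the following are equivalent.
\begin{enumerate}
\item[(a)] $\diam R_N\to0$.
\item[(b)] There is an $\tilde x\in X$ such that for each $\delta>0$ there is an $N$ with $d(x(k),\tilde x)<\delta$ for every constant delay, every orbit, and every $k>NT$.
\end{enumerate}
\end{theorem}

If boxes $X=B_0\supseteq B_1\supseteq\cdots$ are such that inputs from $B_N$ give outputs in $B_{N+1}$, then $R_N\subseteq B_N$. For constant delays, theorem \ref{thm:range} therefore contains the nested box test. By example \ref{ex:nil} it is strictly more general.

For smooth networks, condition (a) reduces the computation of $\rho_c(F)$ to linear algebra at the fixed point $\tilde x$. For $z\in\mathbb{C}^E$ let $D(z)$ be the block matrix whose $(j,i)$ block is $\sum_{e:i\to j}z_e\,\partial_eF_j(\tilde x)$, where $\partial_e$ is the derivative in the variable belonging to $e$.

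\begin{theorem}\label{thm:local}
Suppose each $X_i$ is a compact convex set with nonempty interior in a Euclidean space and each $F_j$ is $C^1$. If $\diam R_N\to0$ then
\begin{equation}\label{eq:HS}
\rho_c(F)=\max\{\rho(D(z)):|z_e|=1\text{ for all }e\}.
\end{equation}
Hence $\rho_c(F)<1$ if and only if $\diam R_N\to0$ and this maximum is less than one.
\end{theorem}

The right side of \eqref{eq:HS} is the Hale-Silkowski radius of the linearized network. If the $X_i$ are intervals it equals $\rho(J)$, where $J_{ji}=\sum_{e:i\to j}|\partial_eF_j(\tilde x)|$. Indeed, $|D(z)|\leq J$ entrywise, and $D(z)=J$ for a suitable choice of signs.

\begin{remark}
The index $N$ in theorem \ref{thm:main} admits no computable bound. Take one vertex with two loops and a finite set $X$ with the discrete metric. Then $F^{[N]}$ is the local rule of the $N$th iterate of the cellular automaton $(y_i)\mapsto(F(y_i,y_{i+1}))$, and $A_N$ is an integer. So $\rho_c(F)<1$ exactly when some iterate of this automaton is constant. Kari \cite{Kari} proved that this property is undecidable.
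\end{remark}

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:range}, and \ref{thm:local}}
The following lemma shows that every orbit is described by the iterates, and that every value of an iterate is realized by an orbit.

\begin{lemma}\label{lem:unroll}
Let $N\geq1$.
\begin{enumerate}
\item[(i)] Let $x$ be an orbit and $k>(N-1)T$. If $\tau$ is constant then $x(k)=F^{[N]}(u)$ with $u(m)=x(k-\tau\cdot m)$. In general $x_j(k)=F_j^{\langle N\rangle}(u)$, where each $u(w)$ is a coordinate of some $x(l)$ with $k-NT\leq l<k$.
\item[(ii)] There are a constant delay with $T/T_0\leq2$ and a time $k>(N-1)T$ for which the variables $u(m)$ in \emph{(i)} are read at distinct times in $(-T,0]$. For each $j$ there is a time-varying delay with the same properties for the variables of $F_j^{\langle N\rangle}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Going back from time $k$ along at most $N-1$ edges leads to a time that is at least $1$, where \eqref{eq:orbit} holds. Going back along $N$ edges leads to a time that is at least $k-NT>-T$. Repeated substitution in \eqref{eq:orbit} gives (i).

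For (ii) we choose below an integer $\nu$, and put $Q=3N\nu$ and $k=NQ$. All delays will lie between $Q-\nu$ and $Q+\nu$. This ensures that $T/T_0\leq2$ and $k>(N-1)T$.

In the constant case let the numbers $\sigma_e$ be $1,N+1,\dots,(N+1)^{|E|-1}$ in some order. Put $\nu=(N+1)^{|E|}$ and $\tau_e=Q+\sigma_e$. For $m\in\Delta_N$ we have $k-\tau\cdot m=-\sigma\cdot m$. These times are negative, and they are distinct by uniqueness of expansions in base $N+1$.

In the time-varying case, label the walks of length at most $N$ ending at $j$ by distinct integers $\sigma(w)\in[0,\nu)$, giving the empty walk the label $0$. The times $k(w)=(N-|w|)Q-\sigma(w)$ are distinct, and they are positive exactly when $|w|<N$. For such $w$ and each edge $e$ into the first vertex of $w$, put $\tau_e(k(w))=k(w)-k(ew)$. Set all other delays equal to $Q$. Then $u(w)$ is read at time $k(w)$, as required.
\end{proof}

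\begin{proof}[Proof of theorem \ref{thm:main}]
Suppose $\rho_c(F)<q<1$ and choose $N$ with $\|A_N\|\leq q^N$. Let $x,y$ be orbits of a constant delay with $T/T_0\leq\kappa$. Put $\delta(k)=d(x(k),y(k))$, $\delta_0=\max_{-T<l\leq0}\delta(l)$, and $a=\max\{1,\|A\|\}$. Induction in \eqref{eq:orbit} gives $\delta(k)\leq a^{\lceil k/T_0\rceil}\delta_0$ for $k\geq1$. With $C=a^{N\kappa}q^{-N}$ it follows that
\begin{equation}\label{eq:rate}
\delta(k)\leq Cq^{k/T}\delta_0
\end{equation}
for $-T<k\leq(N-1)T$. For larger $k$, lemma \ref{lem:unroll}(i) gives
$$\delta(k)\leq q^N\max_{k-NT\leq l<k}\delta(l).$$
So \eqref{eq:rate} holds for all $k$ by induction, and $F$ contracts at rate $q$.

The $N$th iterate of the undelayed network is $F^{[N]}$ restricted to constant arrays, so it is a contraction of $X$. Hence $F$ has a unique fixed point $\tilde x$. The constant sequence $\tilde x$ is an orbit of every delay, and by \eqref{eq:rate} it attracts all orbits.

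Conversely, suppose $F$ contracts at rate $q$ under constant delays, and let $C$ be the constant for $\kappa=2$. Given $N$, take the delay and the time $k$ from lemma \ref{lem:unroll}(ii). Any two arrays $u,u'$ of level $N$ can be placed in initial conditions that agree at all other times. Therefore
$$d\big(F^{[N]}(u),F^{[N]}(u')\big)\leq Cq^{N-1}d(u,u').$$
Thus each $\lambda^N_{j;i,m}\leq Cq^{N-1}$, and so $\|A_N\|\leq n(N+1)^{|E|}Cq^{N-1}$. Taking $N$th roots gives $\rho_c(F)\leq q$. Together with proposition \ref{prop:sub} this proves (a) and the statement about rates.

Part (b) is proved in the same way, with $F_j^{\langle N\rangle}$ and $b_N$ in place of $F^{[N]}$ and $\|A_N\|$. In the converse direction one obtains $b_N\leq Cq^{N-1}$ directly.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:range}]
The two parts of lemma \ref{lem:unroll} give the two inclusions in the description of $R_N$. Hence (b) implies (a). If (a) holds, then by completeness the closures of the nested sets $R_N$ have a single common point $\tilde x$, and (b) follows.
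\end{proof}

\begin{proof}[Proof of theorem \ref{thm:local}]
The point $\tilde x$ is a limit of orbits, so it is fixed. By the chain rule, the derivative of $F^{[N]}$ with respect to $u(m)$ at the constant array $\tilde x$ is the coefficient of $z^m$ in $D(z)^N$. Let $A_N^0$ be the matrix whose $(j,i)$ entry is the sum over $m$ of the operator norms of the $(j,i)$ blocks of these coefficients.

They are the Fourier coefficients of $D(z)^N$ on the torus $|z_e|=1$, and there are only polynomially many of them. So $\|A_N^0\|$ and $\max_z\|D(z)^N\|$ agree up to a factor polynomial in $N$. The spectral radius formula for continuous matrix functions on the torus then shows that $\|A^0_N\|^{1/N}$ tends to the right side of \eqref{eq:HS}, which we call $\rho_0$. Since $A_N\geq A_N^0$, we get $\rho_c(F)\geq\rho_0$.

Now fix $K$ and let $B$ be a product of convex neighborhoods of the points $\tilde x_i$ in $X_i$. Define $A_K^B$ in the same way as $A_K$, but using only arrays $\Delta_K\to B$. Then $A_K^B\to A_K^0$ as $B$ shrinks. Choose $M$ with $R_M\subseteq B$. For an array of level $NK+M$, every $u(m)$ with $|m|\leq NK$ lies in $B$. The proof of proposition \ref{prop:sub} therefore gives $A_{NK+M}\leq(A_K^B)^NA_M$, so that $\rho_c(F)^K\leq\|A_K^B\|$. Shrinking $B$ and then letting $K\to\infty$ yields $\rho_c(F)\leq\rho_0$.

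The last assertion follows because $\diam R_N\leq\|A_N\|\diam X$.
\end{proof}

\section{The Set of Stabilizing Delays}

The criteria of section 3 are exact for notions of stability that are uniform in the delay. We now ask what happens when each constant delay is considered separately. Throughout this section delays are constant and $G$ is strongly connected. Let $\Sigma(F)$ be the set of delays $\tau$ for which $(F,\tau)$ is globally stable.

\subsection{Classifying the Stabilizing Delays}
We first note that uniformity is not automatic.

\begin{example}\label{ex:klein}
Let $G$ have one vertex and three loops $0,1,2$, and let $X=[0,1]$. Let $g_1,g_2$ be a basis of $(\Z/2\Z)^2$ and choose four distinct numbers $\xi_g\in(0,1)$ indexed by this group. Let $h:\R^3\to[0,1]$ be smooth and equal to $1$ exactly at the four points $(\xi_g,\xi_{g+g_1},\xi_{g+g_2})$. Put $F(y_0,y_1,y_2)=h(y)\,y_0$.

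Every orbit satisfies $x(k)\leq x(k-\tau_0)$, so it is asymptotic to a $\tau_0$-periodic solution $z$. If $z(k)>0$ then $h=1$ at that time. Hence $z(k)=\xi_g$ for some $g$, and $z(k-\tau_i)=\xi_{g+g_i}$ for $i=1,2$. Write $\tau_1/\tau_2=t_1/t_2$ in lowest terms. Going back $t_2\tau_1=t_1\tau_2$ steps in two ways gives $t_2g_1=t_1g_2$. Then $t_1$ and $t_2$ are both even, which is impossible. So $z\equiv0$, and $(F,\tau)$ is globally stable for every $\tau$.

On the other hand, both $u(m)=\xi_{m_1g_1+m_2g_2}$ and $u\equiv0$ satisfy \eqref{eq:lattice}. Thus $\diam R_N\not\to0$ and $\rho_c(F)\geq1$. Inserting a vertex that copies its input into each of the loops $1$ and $2$ gives such an example with non-distributed delays.
\end{example}

For a walk $c$ let $|c|$ be its length and let $\tau(c)$ be the sum of the delays along it.

\begin{definition}
Two delays $\tau$ and $\tau'$ are \emph{equivalent} if the ratio $\tau(c)/\tau'(c)$ is the same for all cycles $c$ of $G$.
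\end{definition}

\begin{theorem}\label{thm:class}\textbf{(Classification of Stabilizing Delays)}
Let $G$ be strongly connected and let $\Sigma$ be a set of constant delays on $G$. There is a network $F$ on $G$ with $\Sigma(F)=\Sigma$ if and only if $\Sigma$ is a union of equivalence classes.

If $G$ is not a single cycle, $F$ can be chosen so that each $X_i$ is the closed unit disc, and each $F_j$ is $C^\infty$, depends on all of its variables, and vanishes near the fixed point $0$.
\end{theorem}

That is, knowing whether a network is stable for all delays outside one class says nothing about that class. Since the networks in the theorem vanish near their fixed point, this phenomenon is invisible to linearization. Comparing with $\tau\equiv1$ gives the following.

\begin{corollary}\label{cor:mean}
Let $\tau$ be a constant delay on $G$. If the mean delay $\tau(c)/|c|$ is the same for all cycles, then for every network $F$ the system $(F,\tau)$ is globally stable if and only if the undelayed network is. Otherwise each of the two implications fails for some smooth network on $G$.
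\end{corollary}

\begin{remark}\label{rem:coppel}
The discs in theorem \ref{thm:class} cannot in general be replaced by compact intervals. Take one vertex with two loops and suppose the undelayed network is not globally stable. Coppel's theorem \cite{Coppel} says that if a continuous self-map of a compact interval has no orbit of period two, then each of its orbits converges. So our network has two fixed points or an orbit of period two. Either one persists for the inequivalent delay $(1,3)$.
\end{remark}

\subsection{Restrictions of Dynamical Networks}
Let $S\subseteq V$ meet every cycle of $G$. The \emph{restriction} of $F$ to $S$ is the undelayed network on $\prod_{j\in S}X_j$ obtained by repeatedly replacing each variable $x_i$ with $i\notin S$ by $F_i$. In \cite[Theorem 6.4]{BW} stability is transferred between a network and its restriction under a spectral hypothesis, together with a condition on $S$. For global stability itself the exact condition is as follows.

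\begin{corollary}\label{cor:restrict}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every network on $G$ is globally stable without delays if and only if its restriction to $S$ is globally stable.
\item[(b)] The proportion of the vertices of a cycle that lie in $S$ is the same for all cycles of $G$.
\end{enumerate}
\end{corollary}

For instance, (b) holds whenever $G$ is bipartite and $S$ is one of its two sides.

\subsection{Proof of Theorem \ref{thm:class} and Corollary \ref{cor:restrict}}
Fix a spanning tree of $G$ directed away from vertex $1$. For $j\neq1$ let $e_j$ be the tree edge ending at $j$, and let $e_1$ be any edge ending at $1$. The edge $e_1$ and the tree path to $s(e_1)$ form a cycle $c_1$. Let $E'$ be the set of edges outside the tree and put $r=|E'|$. Then $e_1\in E'$, and $r=1$ exactly when $G$ is a single cycle. Vectors indexed by $E'$ are extended by zero on the tree edges.

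For $f\in E'$ choose a walk from $t(f)$ to $1$. Let $c_f$ consist of the tree path to $s(f)$, the edge $f$, and this walk. Let $c_f'$ consist of the tree path to $t(f)$ and the same walk. Both are closed walks at $1$. If a function $g$ on $E$ vanishes on the tree, then its sums along these walks satisfy
\begin{equation}\label{eq:walks}
g(c_f)-g(c_f')=g_f.
\end{equation}

Given a delay $\tau$, let $p_j$ be the total delay of the tree path to $j$, and define $v=v(\tau)$ by
$$v_e=\tau_e+p_{s(e)}-p_{t(e)}.$$
Then $v$ vanishes on the tree, $v(c)=\tau(c)$ for every closed walk $c$, and $v_{e_1}=\tau(c_1)>0$. Closed walks decompose into cycles. By \eqref{eq:walks}, two delays are therefore equivalent if and only if their vectors $v$ are proportional.

\begin{lemma}\label{lem:shift}
For every network $F$, the set $\Sigma(F)$ is a union of equivalence classes.
\end{lemma}

\begin{proof}
For any $\sigma\in\Z^E$, call $x$ a \emph{tail} for $\sigma$ if it satisfies \eqref{eq:orbit}, with $\sigma$ in place of $\tau$, for all large $k$. Call $\sigma$ \emph{stabilizing} if all its tails converge to one point. For a delay this is the same as global stability. Two operations preserve this property in both directions.

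The first is the time shift of \cite{LPK}. For any integers $p_j$, replacing $x_j(k)$ by $x_j(k+p_j)$ is a bijection from the tails for $\sigma$ to the tails for $(\sigma_e+p_{s(e)}-p_{t(e)})_e$. The second is multiplication by a positive integer $a$, since a tail for $a\sigma$ is the same as $a$ arbitrary tails for $\sigma$ interleaved.

Hence $\tau$ is stabilizing if and only if $v(\tau)$ is, and this depends only on the ray through $v(\tau)$.
\end{proof}

For the converse we build a network whose persistent orbits are rotations, with phase lags on the edges drawn from a prescribed compact set. The next lemma supplies this set.

Let $\T=\R/\Z$ and let $\alpha:\T^{E'}\to\T$ be the coordinate indexed by $e_1$. A \emph{subtorus} is a closed connected subgroup of $\T^{E'}$, and there are countably many of them. We call a subtorus $H$ \emph{admissible} if $\alpha(H)=\T$. A point is \emph{generic} in $H$ if its multiples form a dense subset of $H$. By Kronecker's theorem almost every point of $H$ is generic in $H$.

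\begin{lemma}\label{lem:torus}
Let $r\geq2$ and let $\mathcal U$ be any set of one-dimensional admissible subtori. There is a nonempty compact set $\Gamma\subseteq\T^{E'}$ such that
\begin{enumerate}
\item[(i)] $\alpha$ is injective and nowhere zero on $\Gamma$;
\item[(ii)] each point of $\Gamma$ is generic in a subtorus that either has dimension at least two or belongs to $\mathcal U$;
\item[(iii)] each member of $\mathcal U$ meets $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose distinct admissible subtori $H_1,H_2,\dots$ of dimension $l$ converge to $H$ in the Hausdorff metric. Then $H$ is an admissible subtorus. It is the common kernel of finitely many characters. For large $m$ each of these maps $H_m$ to a subgroup of $\T$ contained in a small neighborhood of $0$, hence to $\{0\}$. So $H_m\subseteq H$ for large $m$. As the $H_m$ are distinct, $\dim H>l$.

We construct countable compact sets $\Gamma_r\subseteq\dots\subseteq\Gamma_1$ on which $\alpha$ is injective. Let $\Gamma_r$ consist of one generic point of $\T^{E'}$. Suppose $\Gamma_{l+1}$ has been constructed and meets every admissible subtorus of dimension greater than $l$. List the admissible subtori of dimension $l$ as $H_1,H_2,\dots$, keeping only those in $\mathcal U$ if $l=1$. Let $\delta_m$ be the least distance between a point of $H_m$ and a point of $\Gamma_{l+1}$. If the list is infinite then $\delta_m\to0$. Indeed, every subsequence has a Hausdorff limit point, and by the first paragraph this limit meets $\Gamma_{l+1}$.

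Choose successively a generic point $\gamma_m$ of $H_m$ within $\delta_m+1/m$ of $\Gamma_{l+1}$, such that $\alpha(\gamma_m)$ differs from the countably many values of $\alpha$ already used. This is possible because the fibers of $\alpha$ have measure zero in $H_m$. The set $\Gamma_l=\Gamma_{l+1}\cup\{\gamma_1,\gamma_2,\dots\}$ is countable and compact.

Now $\Gamma=\Gamma_1$ satisfies (ii) and (iii). It satisfies (i) because $\alpha$ is irrational at a generic point of an admissible subtorus.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:class}]
Necessity is lemma \ref{lem:shift}. Let $\Sigma$ be a union of classes. If $r=1$ there is only one class, and the networks $F_j(y)=y/2$ and $F_j(y)=y$ on the disc realize the two possibilities. So assume $r\geq2$.

For a delay $\tau$ let $L(\tau)=\{\theta v(\tau)\bmod1:\theta\in\R\}$. This is a one-dimensional admissible subtorus, and $L(\tau)=L(\tau')$ exactly when $\tau$ and $\tau'$ are equivalent. Apply lemma \ref{lem:torus} with $\mathcal U=\{L(\tau):\tau\notin\Sigma\}$. For $\gamma\in\Gamma$ let $a(\gamma)\in(0,1)$ represent $\alpha(\gamma)$. The function $a$ is continuous and injective on $\Gamma$.

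Write $\omega(\theta)=\exp(2\pi\mathrm{i}\theta)$ and let
$$Z_j=\big\{(\omega(-\gamma_e)\zeta)_{e\in E_j}:\ \gamma\in\Gamma,\ \zeta\in\mathbb{C},\ |\zeta|^2=a(\gamma)\big\}.$$
This is a compact subset of $\mathbb{C}^{E_j}$ that does not contain $0$. Every closed subset of a Euclidean space is the zero set of a nonnegative $C^\infty$ function. So there is a $C^\infty$ function $h_j:\mathbb{C}^{E_j}\to[0,1]$ that equals $1$ exactly on $Z_j$ and vanishes near $0$. On the closed unit discs define
$$F_1(y)=h_1(y)\,\omega(|y_{e_1}|^2)\,y_{e_1},\qquad F_j(y)=h_j(y)\,y_{e_j}\quad\text{for }j\neq1.$$
These maps have two properties.
\begin{enumerate}
\item[(P1)] $|F_j(y)|\leq|y_{e_j}|$. If $y_{e_j}\neq0$, equality holds exactly when $y\in Z_j$.
\item[(P2)] If $y=(\omega(-\gamma_e)\zeta)_e$ with $\gamma\in\Gamma$ and $|\zeta|^2=a(\gamma)$, then $F_j(y)=\zeta$.
\end{enumerate}
Replacing any coordinate of a point of $Z_j$ by $0$ decreases $|F_j|$, so $F_j$ depends on all of its variables. We consider two cases.

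\emph{Case 1:} $\tau\notin\Sigma$. Then $\Gamma$ contains a point $\gamma=\theta v(\tau)$. Put
$$x_j(k)=\sqrt{a(\gamma)}\;\omega\big(\theta(k-p_j)\big).$$
For $e\in E_j$ we have $x_{s(e)}(k-\tau_e)=\omega(-\theta v_e)x_j(k)=\omega(-\gamma_e)x_j(k)$. By (P2), $x$ is an orbit. It does not converge to the fixed point $0$, so $\tau\notin\Sigma(F)$.

\emph{Case 2:} $\tau\in\Sigma$. Suppose some orbit $x$ has $R=\limsup_k\max_j|x_j(k)|>0$. By compactness, a sequence of time translates of $x$ converges to a sequence $z(k)$, $k\in\Z$, that satisfies \eqref{eq:orbit} for all $k$. We can arrange that $|z_j(k)|\leq R$ everywhere, with equality somewhere.

Whenever $|z_j(k)|=R$, equality holds in (P1). So the inputs of $j$ at time $k$ lie in $Z_j$, with a parameter $\gamma$ satisfying $a(\gamma)=R^2$. Since $a$ is injective, $\gamma$ does not depend on $(j,k)$. By (P2),
$$z_{s(e)}(k-\tau_e)=\omega(-\gamma_e)z_j(k)\quad\text{for all }e\in E_j,$$
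and these values again have modulus $R$. Following edges backwards, we find a time $k_0$ with $|z_1(k_0)|=R$. For every closed walk $c$ at $1$ we then have
$$z_1(k_0-\tau(c))=\omega(-\gamma(c))\,z_1(k_0).$$

Let $\ell=\tau(c_1)$ and note that $\gamma(c_1)=\alpha(\gamma)$. Traversing $c$ exactly $\ell$ times takes as long as traversing $c_1$ exactly $\tau(c)$ times. Hence
$$\ell\gamma(c)\equiv\tau(c)\,a(\gamma)\pmod 1.$$
Applying this to $c_f$ and $c_f'$ and using \eqref{eq:walks} gives $\ell\gamma_f\equiv a(\gamma)v_f$ for all $f\in E'$. That is, $\ell\gamma\in L(\tau)$.

Let $H$ be the subtorus in which $\gamma$ is generic. Multiplication by $\ell$ maps $H$ onto itself, so $\ell\gamma$ is also generic in $H$. Thus $H\subseteq L(\tau)$. By lemma \ref{lem:torus}(ii) we must have $H=L(\tau)\in\mathcal U$, which contradicts $\tau\in\Sigma$. Therefore every orbit converges to $0$ and $\tau\in\Sigma(F)$.
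\end{proof}

\begin{proof}[Proof of corollary \ref{cor:restrict}]
Let $\sigma_e=1$ if $t(e)\in S$ and $\sigma_e=0$ otherwise. The $S$-coordinates of the tails for $\sigma$ are exactly the tails of the restriction, and the other coordinates are continuous functions of them. So the restriction is globally stable if and only if $\sigma$ is stabilizing.

The graph on $V\setminus S$ has no cycles. Choose $\eta:V\setminus S\to\{1,\dots,n-1\}$ strictly increasing along its edges and put $\eta=0$ on $S$. Then $\tau_e=n\sigma_e+\eta_{t(e)}-\eta_{s(e)}$ is positive for every $e$, so $\tau$ is a delay. By the proof of lemma \ref{lem:shift}, it is stabilizing if and only if $\sigma$ is. For each cycle $c$, the sum $\tau(c)$ is $n$ times the number of vertices of $c$ in $S$. The result now follows from corollary \ref{cor:mean}.
\end{proof}

\section{Networks with Fixed Signs}

\subsection{A Single Test Delay}
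We now allow $G$ to be arbitrary again and suppose each $X_i$ is a compact interval. We say $F$ has \emph{fixed signs} if each edge can be labeled positive or negative so that every $F_j$ is nondecreasing in the variables of positive edges and nonincreasing in those of negative edges.

For $\mathbf p,\mathbf q\in X$, let $P(\mathbf p,\mathbf q)\in X$ be the value of $F$ when positive edges read $\mathbf p$ and negative edges read $\mathbf q$. The \emph{test delay} $\tau^*$ equals $2$ on positive edges and $1$ on negative edges.

\begin{theorem}\label{thm:sign}
If $F$ has fixed signs, the following are equivalent.
\begin{enumerate}
\item[(a)] $(F,\tau^*)$ is globally stable.
\item[(b)] $(F,\tau)$ is globally stable for every constant delay $\tau$.
\item[(c)] The system $\mathbf p=P(\mathbf p,\mathbf q)$, $\mathbf q=P(\mathbf q,\mathbf p)$ has exactly one solution in $X\times X$.
\item[(d)] $\diam R_N\to0$.
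\item[(e)] One point attracts all orbits of all time-varying delays, including unbounded ones with $k-\tau_e(k)\to\infty$ for each $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbf p^0$ and $\mathbf q^0$ be the least and greatest points of $X$, and put $\mathbf p^{N+1}=P(\mathbf p^N,\mathbf q^N)$ and $\mathbf q^{N+1}=P(\mathbf q^N,\mathbf p^N)$. By monotonicity the boxes $B_N=[\mathbf p^N,\mathbf q^N]$ are nested, and inputs from $B_N$ give outputs in $B_{N+1}$. The corners converge to a solution $(\mathbf p^\infty,\mathbf q^\infty)$ of the system in (c).

Any solution $(\mathbf p,\mathbf q)$ gives the orbit $\mathbf p,\mathbf q,\mathbf p,\mathbf q,\dots$ of $(F,\tau^*)$. Hence (a) implies (c).

Assume (c). Since $(\mathbf q^\infty,\mathbf p^\infty)$ is also a solution, the boxes shrink to a point. By induction on $N$ we have $R_N\subseteq B_N$, and every orbit in (e) eventually stays in $B_N$. This gives (d) and (e). Each of these implies (b), the former by theorem \ref{thm:range}, and (b) implies (a).
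\end{proof}

It is not enough for each $F_j$ to be monotone in each variable separately. The network in example \ref{ex:nil} has that property and satisfies (b) but not (e).

\subsection{Cohen-Grossberg Neural Networks}
Consider the network on $\R^n$ given by
\begin{equation}\label{eq:CG}
x_j(k)=(1-\epsilon)x_j(k-\tau_j)+\sum_{i=1}^nW_{ij}\,\phi_i\big(x_i(k-\tau_{ij})\big)+c_j,
\end{equation}
where $|1-\epsilon|<1$ and each $\phi_i$ is bounded, continuous, and nondecreasing. If the $\phi_i$ have Lipschitz constant $\mathcal L$, the sufficient condition for stability in \cite{BW} is $|1-\epsilon|+\mathcal L\rho(|W|)<1$.

Give each term of \eqref{eq:CG} its own edge. Then the network has fixed signs. Every sufficiently large cube $[-K,K]^n$ is invariant, and theorem \ref{thm:sign} applies on each such cube. This gives an exact condition, in which $w^\pm=\max\{\pm w,0\}$.

\begin{corollary}\label{cor:CG}\textbf{(Stability of Time-Delayed Cohen-Grossberg Networks)}
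The network \eqref{eq:CG} is globally stable for all constant delays if and only if the $2n$ equations
\begin{align*}
p_j&=(1-\epsilon)^+p_j-(1-\epsilon)^-q_j+\sum_i\big(W_{ij}^+\phi_i(p_i)-W_{ij}^-\phi_i(q_i)\big)+c_j,\\
q_j&=(1-\epsilon)^+q_j-(1-\epsilon)^-p_j+\sum_i\big(W_{ij}^+\phi_i(q_i)-W_{ij}^-\phi_i(p_i)\big)+c_j
\end{align*}
have exactly one real solution. It is then also globally stable for all time-varying delays.
\end{corollary}

If $(1-\epsilon)W_{jj}\geq0$ for all $j$, the two loops at $j$ can be given the same sign. The test delay is then non-distributed, so the condition is also necessary for stability under all non-distributed delays.

\begin{example}
Consider the ring $F_j(x)=\tanh(x_{j-1})+\tanh(x_{j+1})+c$, for which $\rho(A)=2$. In \cite[Examples 5 and 7]{BW} the undelayed ring of even length is shown to be globally stable for $c>2+\sech^{-1}(1/2)$, a bound greater than $3.3$.

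Here all edges are positive, so condition (c) says that the fixed point is unique. Starting from an invariant cube, the corners $\mathbf p^N$ and $\mathbf q^N$ have equal coordinates. So (c) holds if and only if $\xi-2\tanh\xi=c$ has exactly one root. The left side has critical points $\pm\ln(1+\sqrt2)$. Hence the ring is globally stable for all delays if
$$|c|>\sqrt2-\ln(1+\sqrt2)=0.5328\ldots,$$
and otherwise it has several fixed points and is globally stable for no delay. In the stable range the root satisfies $|\xi|>\ln(1+\sqrt2)$. On any invariant cube, theorem \ref{thm:local} then gives the optimal rate $\rho_c(F)=2\sech^2\xi<1$.
\end{example}

\section{Concluding Remarks}

The stability matrix of \cite{BW} is the first term of a sequence that decides uniform contraction under constant delays and determines its rate. The later terms are sharper because they account for the fact that constant delays add up to the same total in any order. The same fact separates constant from time-varying delays. When the interactions have fixed signs, this distinction has no effect on global stability.

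For general networks the uniformity in our criteria cannot be dropped, and theorem \ref{thm:class} describes everything that can happen without it on a strongly connected graph. We have not classified the sets $\Sigma(F)$ for graphs that are not strongly connected, or for networks whose elements take values in compact intervals. Remark \ref{rem:coppel} shows that in the latter case instability for one delay can force instability for an inequivalent one. It would be interesting to describe this forcing relation, which would be a network analogue of Sharkovskii's ordering.

\end{document}
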